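\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\qM}{$q$-matroid}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\subspace}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
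\DeclareMathOperator{\val}{val}

\begin{document}

\title{Scalar Extensions of $q$-Matroids and the\\ Representability of Direct Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The direct sum of representable \qM{}s need not be representable.
We introduce the scalar extension of a \qM{} and show that it governs this failure.
The direct sum of~$\cM$ with every $\F_{q^r}$-representable \qM{} is representable if and only if the scalar extension of~$\cM$
to~$\F_{q^r}$ is representable.
For summands given over fixed finite fields we reduce the problem to finitely many cases: two long summands without loops and coloops
never have a representable direct sum, and a single long summand can be traded for a scalar extension.
We also characterize the \qM{}s that can be added to all representable ones.
They include the lifts of all classical matroids representable in the characteristic of~$\F_q$.
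Finally, every finite graph occurs as the pattern of conflicts among representable summands.
\end{abstract}

\section{Introduction}\label{S-Intro}

Every $\F_{q^m}$-linear rank-metric code gives rise to a \qM{}~\cite{JuPe18}, and the \qM{}s obtained in this way are called representable.
They are rare~\cite{DeKu24}, and few ways of building them from smaller ones are known.
The first candidate is the direct sum of Ceria and Jurrius~\cite{CeJu21}.
Gluesing-Luerssen and Jany proved that it is the coproduct for linear weak maps~\cite{GLJ21C} and that it leads to a unique
decomposition into irreducible \qM{}s~\cite{GLJ23}.

For classical matroids, any representing matrices of the summands over a common field can be put into a block diagonal matrix, and the
result represents the direct sum.
For \qM{}s the outcome depends on the chosen matrices, and in~\cite{GLJ22Rep} two $\F_4$-representable \qM{}s are given whose direct sum is
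not representable over any field.
That paper asks whether representability of a direct sum can be characterized in terms of the summands.
The first open problem of~\cite{GLJ21C} asks whether the maximality property of the coproduct can be used to this end.
The main positive result so far is due to Alfarano, Jurrius, Neri, and Zullo~\cite{AJNZ24}: direct sums of uniform \qM{}s are representable.

We approach these questions with a second construction that is defined by maximality.
For a \qM{}~$\cM$ and an extension~$L$ of~$\F_q$ there is a freest way of extending the rank function from $\F_q$-subspaces to
$L$-subspaces.
We call the result the \emph{scalar extension} $\cM\otimes L$; see Section~\ref{S-Scalar}.
It depends only on the rank function of~$\cM$.
In Section~\ref{S-Crit} we express the rank function of a direct sum through scalar extensions and obtain an exact criterion for
representability.
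Its main consequence is Theorem~\ref{T-Main}:
\emph{$\cM\oplus\cN$ is representable for all $L$-representable~$\cN$ if and only if $\cM\otimes L$ is representable}.
The same fields are needed on both sides.

In Section~\ref{S-Long} we consider an individual pair of \qM{}s $\cM_1,\cM_2$, where $\cM_i$ is representable over~$\F_{q^{m_i}}$.
Loops and coloops play no role, so assume there are none.
If both ground spaces are large, namely $\dim\cM_i\geq4m_i^3$, then $\cM_1\oplus\cM_2$ is never representable (Theorem~\ref{T-TwoLong}).
Thus for long codes the example of~\cite{GLJ22Rep} shows the rule rather than the exception.
If only one summand is long, it can be replaced by one of bounded dimension at the cost of extending the scalars of the other
(Theorem~\ref{T-Reduce}).
For primes $m_1,m_2$ the answer is very simple: with finitely many exceptions,
\emph{$\cM_1\oplus\cM_2$ is representable if and only if $\cM_1\otimes\F_{q^{m_2}}$ or $\cM_2\otimes\F_{q^{m_1}}$ is}.
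For arbitrary fixed $q,m_1,m_2$ the problem can be decided from generator matrices in polynomial time.

In Section~\ref{S-Abs} we study the \qM{}s that can be added to every representable \qM{}.
They include the lifts of all classical matroids that are representable in the characteristic of~$\F_q$.
This answers a question of Fulcher~\cite{Ful26} and extends the theorem of~\cite{AJNZ24}.
Outside this class arithmetic enters.
We construct \qM{}s $\cQ_s$ such that $\cQ_{s_1}\oplus\cdots\oplus\cQ_{s_w}$ is representable exactly when the~$s_i$ are pairwise coprime.

We do not obtain a purely combinatorial test for arbitrary summands.
The general criterion refers to their representations, and Theorem~\ref{T-Lift} shows that representability of scalar extensions
contains the classical representability problem.

\textbf{Notation:}
Let $\F=\F_q$ have characteristic~$p$ and algebraic closure~$\Omega$.
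The letters $K,L$ denote finite fields between~$\F$ and~$\Omega$.
For a finite-dimensional $\F$-space~$E$ we set $\ov{E}=E\otimes_\F\Omega$ and $E_L=E\otimes_\F L\subseteq\ov E$.
For $W\subseteq\ov E$ let $\ov W$ be the $\Omega$-span of~$W$.
A subspace of~$\ov E$ is \emph{$L$-rational} if it equals~$\ov W$ for an $L$-subspace~$W$ of~$E_L$.
The map $W\mapsto\ov W$ on such subspaces preserves dimensions, sums, and intersections.
The Frobenius map $x\mapsto x^q$ induces a map~$\sigma$ on~$\ov E$, and a subspace is $\F_{q^r}$-rational if and only if it is stable
under~$\sigma^r$.
Everything we prove for \qM{}s applies equally to $q^r$-matroids, with~$\F_{q^r}$ in place of~$\F$.

\section{Basic Notions and the Direct Sum}\label{S-Basic}

\begin{defi}\label{D-qM}
A \emph{rank function} on a finite-dimensional vector space~$E$ over any field is an integer-valued map~$\rho$ on the subspaces of~$E$ that
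is monotone and satisfies
\[
  0\leq\rho(V)\leq\dim V\quad\text{and}\quad\rho(V+W)+\rho(V\cap W)\leq\rho(V)+\rho(W).
\]
If the field is~$\F_q$, then $\cM=(E,\rho)$ is a \emph{\qM}, and we set $\dim\cM=\dim E$.
A \emph{loop} is a $1$-space of rank~$0$, and a \emph{coloop} is a hyperplane of~$E$ of rank less than~$\rho(E)$.
We call~$\cM$ \emph{full} if it has neither.
For $X\leq W\leq E$ the \qM{} on $W/X$ with rank function $V/X\mapsto\rho(V)-\rho(X)$ is a \emph{minor} of~$\cM$.
\end{defi}

Every rank function satisfies
\begin{equation}\label{e-Unit}
  \rho(V)\leq\rho(X)+\dim(V+X)-\dim X\ \text{ for all subspaces }V,X.
\end{equation}
We identify \qM{}s that differ by a linear isomorphism of the ground spaces.

\begin{defi}\label{D-Rep}
An $\Omega$-linear map $g:\ov E\to\Omega^k$ \emph{represents} $\cM=(E,\rho)$ if $\rho(V)=\dim g(\ov V)$ for all $V\leq E$.
We do not distinguish between maps with the same kernel.
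The map~$g$ is \emph{over~$K$} if its kernel is $K$-rational, that is, if~$g$ can be given by a matrix with entries in~$K$.
\end{defi}

This is the usual notion of representability from~\cite{JuPe18}.
Applying a power of the Frobenius map to the entries of a matrix does not change the \qM{} it represents.
If~$g$ represents~$\cM$ over~$K$, then the induced map $\ov W/\ov X\to g(\ov W)/g(\ov X)$ represents the minor on~$W/X$ over~$K$.
We call it a \emph{minor of~$g$}.

\begin{theo}[\mbox{\cite[Sec.~7]{CeJu21}, \cite[Thms.~5.2, 5.3, 5.5, Rem.~5.7]{GLJ21C}}]\label{T-DS}
Let $\cM_i=(E_i,\rho_i)$, $i=1,2$, be \qM{}s and~$\pi_i$ be the projections of $E_1\oplus E_2$.
Then
\begin{equation}\label{e-DS}
  \rho_\oplus(V)=\min_{W\leq V}\big(\rho_1(\pi_1W)+\rho_2(\pi_2W)+\dim V-\dim W\big)
\end{equation}
is a rank function on $E_1\oplus E_2$. It defines the \emph{direct sum} $\cM_1\oplus\cM_2$.
\begin{enumerate}[(a),nosep]
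\item $\rho_\oplus(V_1\oplus V_2)=\rho_1(V_1)+\rho_2(V_2)$ for all $V_i\leq E_i$.
\item $\rho_\oplus$ is the largest rank function whose restriction to~$E_i$ is at most~$\rho_i$ for $i=1,2$.
\item The direct sum is a coproduct for linear weak maps. In particular, it is commutative and associative.
\end{enumerate}
\end{theo}

\begin{rem}\label{R-Block}
Let~$f$ represent a \qM{} $(E_1\oplus E_2,\rho)$ with $\rho(E_1\oplus E_2)=\rho(E_1)+\rho(E_2)$.
Comparing dimensions shows that $\ker f$ is the sum of its intersections with~$\ov{E_1}$ and~$\ov{E_2}$.
Hence $f=f_1\oplus f_2$ is block diagonal, where~$f_i$ is the restriction to~$\ov{E_i}$.
In particular, all representations of a direct sum have this form \cite[Thm.~3.4]{GLJ22Rep}.
\end{rem}

\section{Scalar Extensions}\label{S-Scalar}

Inequality~\eqref{e-Unit} suggests how to assign ranks to subspaces that are not $\F$-rational.
The resulting formula has the same shape as the one that recovers a rank function from its cyclic flats~\cite{AlBy24,GLJ23}.

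\begin{defi}\label{D-Scalar}
Let $\cM=(E,\rho)$ be a \qM. For $Y\leq\ov E$ set
\begin{equation}\label{e-bar}
  \bar\rho(Y)=\min_{X\leq E}\big(\rho(X)+\dim(Y+\ov X)-\dim X\big).
\end{equation}
The \emph{scalar extension} of~$\cM$ to~$L$ is $\cM\otimes L=(E_L,\rho_L)$, where $\rho_L(W)=\bar\rho(\ov W)$.
\end{defi}

\begin{prop}\label{P-Scalar}\
\begin{enumerate}[(a),nosep]
\item $\bar\rho$ is a rank function on~$\ov E$, and $\bar\rho(\ov V)=\rho(V)$ for all $V\leq E$.
\item $\bar\rho$ is the largest rank function~$\rho'$ on~$\ov E$ with $\rho'(\ov X)\leq\rho(X)$ for all $X\leq E$.
      In particular, $\dim g(Y)\leq\bar\rho(Y)$ for every representation~$g$ of~$\cM$.
\item For $L=\F_{q^r}$ the pair $\cM\otimes L$ is a $q^r$-matroid, and $\ov{\rho_L}=\bar\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Denote the expression in~\eqref{e-bar} by $\psi(X,Y)$.
It is non-negative and monotone in~$Y$, and $\psi(0,Y)=\dim Y$.
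Since $(Y\cap Y')+\ov{X\cap X'}\leq(Y+\ov X)\cap(Y'+\ov{X'})$, submodularity of~$\rho$ gives
\[
  \psi(X+X',Y+Y')+\psi(X\cap X',Y\cap Y')\leq\psi(X,Y)+\psi(X',Y').
\]
Choosing~$X$ and~$X'$ optimal for~$Y$ and~$Y'$ shows that~$\bar\rho$ is submodular.
The last statement follows from~\eqref{e-Unit} and the choice $X=V$.

(b) Apply~\eqref{e-Unit} to~$\rho'$.

(c) The first statement follows from~(a).
By definition, $\ov{\rho_L}(Y)$ is the minimum of $\bar\rho(\ov W)+\dim(Y+\ov W)-\dim W$ over $W\leq E_L$.
It is at least $\bar\rho(Y)$ by~\eqref{e-Unit}, and the choices $W=X_L$ show that it is at most~$\bar\rho(Y)$.
\end{proof}

Thus~$g$ represents $\cM\otimes L$ if and only if $\dim g(Y)=\bar\rho(Y)$ for all $L$-rational~$Y$.

\begin{exa}\label{E-Scalar}\
\begin{enumerate}[(a),nosep]
\item Let $\cU_k(E)$ be the uniform \qM, so $\rho(V)=\min\{k,\dim V\}$.
      By Proposition~\ref{P-Scalar}, $\bar\rho(Y)=\min\{k,\dim Y\}$, and thus $\cU_k(E)\otimes L=\cU_k(E_L)$.
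\item Suppose~$\cM$ has no loops. Let $\dim Y=2$, and suppose $\rho(X)\geq2$ for all $X\leq E$ with $Y\leq\ov X$.
      Then every term in~\eqref{e-bar} is at least~$2$, and hence $\bar\rho(Y)=2$.
\end{enumerate}
\end{exa}

\section{A Criterion for Representability of the Direct Sum}\label{S-Crit}

From now on $\cM=(E_1,\rho)$ and $\cN=(E_2,\rho_2)$ are \qM{}s.
A representation of~$\cN$ interacts with~$\cM$ only through the images of its kernel under rational linear relations.

\begin{defi}\label{D-Shadow}
Let~$h$ be a linear map on~$\ov{E_2}$. For an $L$-subspace~$V$ of $(E_1\oplus E_2)_L$ we call
\[
  V(h)=\{x\in\ov{E_1}\mid (x,y)\in\ov V\text{ for some }y\in\ker h\}
\]
a \emph{shadow} of~$h$ over~$L$. The finite set of all these shadows is denoted by $\cS_L(h)$.
\end{defi}

\begin{prop}\label{P-Identity}
Let~$h$ represent~$\cN$, and let~$g$ be any linear map on~$\ov{E_1}$.
For $V\leq E_1\oplus E_2$ and $Y=V(h)$ we have
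\[
  \rho_\oplus(V)=\rho_2(\pi_2V)+\bar\rho(Y)\quad\text{and}\quad
  \dim(g\oplus h)(\ov V)=\rho_2(\pi_2V)+\dim g(Y),
\]
where~$\rho_\oplus$ is the rank function of $\cM\oplus\cN$.
\end{prop}

\begin{proof}
Set $Z=\ov V\cap\ker(h\pi_2)$. Then $\p_1$-images are shadows: $\pi_1Z=Y$. Moreover, $\dim Z=\dim V-\rho_2(\pi_2V)$.
The projection of $(g\oplus h)(\ov V)$ onto the second block has image $h(\pi_2\ov V)$ and kernel $g(Y)\oplus0$.
This proves the second identity.

For $X\leq E_1$ let $W_X=V\cap\pi_1^{-1}(X)$.
Then $Z\cap\pi_1^{-1}(\ov X)=\ov{W_X}\cap\ker(h\pi_2)$, and this space has dimension $\dim W_X-\rho_2(\pi_2W_X)$.
Since $(Y+\ov X)/\ov X\cong Z/(Z\cap\pi_1^{-1}(\ov X))$, we obtain
\begin{equation}\label{e-WX}
  \rho_2(\pi_2V)+\bar\rho(Y)=\min_{X\leq E_1}\big(\rho(X)+\rho_2(\pi_2W_X)+\dim V-\dim W_X\big).
\end{equation}
As $\pi_1W_X\leq X$, the term of~$X$ in~\eqref{e-WX} is at least the term of~$W_X$ in~\eqref{e-DS}.
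Conversely, let $W\leq V$ and $X=\pi_1W$. Then $W\leq W_X$, and~\eqref{e-Unit} gives
$\rho_2(\pi_2W_X)-\dim W_X\leq\rho_2(\pi_2W)-\dim W$.
So the term of~$X$ in~\eqref{e-WX} is at most the term of~$W$ in~\eqref{e-DS}, and the two minima agree.
\end{proof}

Together with Remark~\ref{R-Block} this gives the following criterion.

\begin{theo}\label{T-Crit}
Let~$h$ represent~$\cN$ and let~$g$ be a linear map on~$\ov{E_1}$.
Then $g\oplus h$ represents $\cM\oplus\cN$ if and only if
\begin{equation}\label{e-Crit}
  \dim g(Y)=\bar\rho(Y)\ \text{ for all }Y\in\cS_\F(h).
\end{equation}
Hence $\cM\oplus\cN$ is representable over~$K$ if and only if such~$g$ and~$h$ exist over~$K$.
\end{theo}

\begin{cor}\label{C-Minor}
If $\cM\oplus\cN$ is representable over~$K$, then so is $\cM'\oplus\cN'$ for all minors~$\cM'$ of~$\cM$ and~$\cN'$ of~$\cN$.
\end{cor}

\begin{proof}
By commutativity we may assume $\cM'=\cM$.
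Let $g\oplus h$ represent $\cM\oplus\cN$, and let~$h'$ be the minor of~$h$ on the ground space $W/X$ of~$\cN'$.
Its kernel is the image of $\ov W\cap\ker h$.
If $V'\leq E_1\oplus W/X$ has preimage~$V$ in $E_1\oplus W$, then $V'(h')=V(h)$.
Thus $\cS_\F(h')\subseteq\cS_\F(h)$, and Theorem~\ref{T-Crit} applies.
\end{proof}

We now look for a summand with as many shadows as possible.
For $L=\F_{q^r}$ let $\cP_{r,d}$ be the \qM{} on the $\F$-space~$L^d$ in which the rank of a subspace is the dimension of its $L$-span.
It is represented over~$L$ by the multiplication map
\[
  \mu=\mu_{r,d}:L^d\otimes_\F\Omega\longrightarrow\Omega^d,\quad w\otimes c\longmapsto cw.
\]

\begin{lemma}\label{L-Rigid}
Let $d\geq2$ and let~$h$ represent $\cP_{r,d}$ over~$K$.
Then $L\subseteq K$, and a power of the Frobenius map turns~$h$ into~$\mu$.
\end{lemma}

\begin{proof}
We may assume $h(L^d)\subseteq K^d$.
The images of the standard basis vectors $e_1,\ldots,e_d$ are linearly independent.
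Since $Le_i$ has rank~$1$, there are $\F$-linear maps $\tau_i:L\to K$ with $h(\lambda e_i)=\tau_i(\lambda)h(e_i)$ and $\tau_i(1)=1$.
For $i\neq j$ and $\nu\in L$ the space $L(e_i+\nu e_j)$ has rank~$1$ as well.
Hence $\tau_j(\lambda\nu)=\tau_i(\lambda)\tau_j(\nu)$ for all $\lambda\in L$.
The case $\nu=1$ shows that all~$\tau_i$ agree, and the general case shows that they are multiplicative.
Thus they are a field embedding over~$\F$, and hence the restriction of a power of the Frobenius map.
\end{proof}

\begin{lemma}\label{L-Sharp}
Let~$E$ be an $\F$-space with $\dim E\leq d$, and regard~$E_L$ as an $L$-subspace of~$L^d$.
For $W\leq E_L$ define the $\F$-subspace $W^\sharp=\{(v,v+w)\mid v\in E,\,w\in W\}$ of $E\oplus L^d$.
Then $W^\sharp(\mu)=\ov W$, and $\dim(f\oplus\mu)(\ov{W^\sharp})=\dim E+\dim f(\ov W)$ for every linear map~$f$ on~$\ov E$.
\end{lemma}

\begin{proof}
The space~$W^\sharp$ is the sum of $\{(v,v)\mid v\in E\}$ and $0\oplus W$.
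Therefore $\mathrm{id}\oplus\mu$ maps $\ov{W^\sharp}$ onto $\{(v,v+w)\mid v\in\ov E,\,w\in\ov W\}$.
Both statements follow.
\end{proof}

\begin{theo}\label{T-Main}
Let~$\cM$ be a \qM, $d\geq\max\{2,\dim\cM\}$, and $L=\F_{q^r}\subseteq K$. The following are equivalent.
\begin{enumerate}[(a),nosep]
\item $\cM\otimes L$ is representable over~$K$.
\item $\cM\oplus\cN$ is representable over~$K$ for every \qM{}~$\cN$ that is representable over~$L$.
\item $\cM\oplus\cP_{r,d}$ is representable over~$K$.
\end{enumerate}
\end{theo}

\begin{proof}
(a)$\Rightarrow$(b). Let~$g$ represent $\cM\otimes L$ over~$K$ and~$h$ represent~$\cN$ over~$L$.
All spaces in $\cS_\F(h)$ are $L$-rational, so~\eqref{e-Crit} holds.
The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). By Remark~\ref{R-Block} and Lemma~\ref{L-Rigid} there is a representation of the form $g\oplus\mu$ over~$K$.
By Lemma~\ref{L-Sharp} every $L$-rational subspace of~$\ov{E_1}$ is in $\cS_\F(\mu)$.
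Now~\eqref{e-Crit} says that~$g$ represents $\cM\otimes L$.
\end{proof}

\begin{exa}\label{E-Unif}
For $0<k<n$ the uniform \qM{} $\cU_k(\F_q^n)$ is representable over~$\F_{q^m}$ exactly when $m\geq n$; see \cite[Ex.~2.4]{GLJ22Rep}.
Apply this over~$\F_{q^r}$ and use Example~\ref{E-Scalar}(a).
It follows that $\cU_k(\F_q^n)\oplus\cN$ is representable over $\F_{q^{rn}}$ for \emph{every} $\F_{q^r}$-representable~$\cN$.
The degree~$rn$ is optimal for $\cN=\cP_{r,n}$.
By induction we recover the theorem of~\cite{AJNZ24} that direct sums of uniform \qM{}s are representable.
\end{exa}

\section{Direct Sums with Long Summands}\label{S-Long}

In this section~$\cN$ is representable over~$\F_{q^m}$.
After permuting coordinates it is represented by
\[
  h=(I_k\mid A),\quad\text{where }A\in\F_{q^m}^{k\times l}\text{ and }k+l=\dim\cN.
\]
For a divisor~$e$ of~$m$ let $A^{[e]}$ arise from~$A$ by raising all entries to the power~$q^e$, and set
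\[
  \delta_e=\rk(A-A^{[e]}),\quad U_e=\{u\in\F^{1\times k}\mid uA\in\F_{q^e}^{1\times l}\},\quad
  V_e=\{v\in\F^l\mid Av\in\F_{q^e}^k\}.
\]
If~$C$ is the code generated by~$h$, then $\delta_e=\dim(C+C^{[e]})-\dim C$, a quantity familiar from cryptanalysis~\cite{Ov08}.
We will show that large values of~$\delta_e$ force certain minors.
The argument is an elementary instance of the principle that a tensor of high rank restricts to many small tensors; see~\cite{BDR22}.

\begin{lemma}\label{L-Tools}\
\begin{enumerate}[(a),nosep]
\item $U_e$ and~$V_e$ have codimension at most $m\delta_e$. If~$\cN$ is full, then $\dim\cN\leq2m\delta_1$.
\item If the codimensions of $U\leq\F^{1\times k}$ and $V\leq\F^l$ add up to less than~$\delta_e$, then $uAv\notin\F_{q^e}$ for some
      $u\in U$ and $v\in V$.
\item Let $P,Q$ be matrices over~$\F$ of full row rank and full column rank, respectively, and let $A'-PAQ$ have entries in~$\F$.
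      Then $(I\mid A')$ is a minor of~$h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The space~$U_e$ is the kernel of the $\F$-linear map $u\mapsto u(A-A^{[e]})$, whose image lies in a space of
$\F$-dimension~$m\delta_e$. The same argument applies to~$V_e$.
A nonzero $v\in V_1$ gives the loop $\subspace{(-Av,v)}$.
A nonzero $u\in U_1$ gives the $\F$-rational linear form $(u,uA)$ in the row space of~$h$, and its kernel is a coloop.
So for full~$\cN$ we have $U_1=0$ and $V_1=0$, and thus $k,l\leq m\delta_1$.

(b) Otherwise the bilinear form $A-A^{[e]}$ vanishes on $U\times V$, and its rank is at most the sum of the codimensions.

(c) Restrict to $\F^k\oplus\mathrm{im}\,Q$ and contract $\ker P\oplus0$. This results in $(I\mid PAQ)$.
Column operations over~$\F$ turn it into $(I\mid A')$.
\end{proof}

We call a sequence of pairs $(u_j,v_j)\in\F^{1\times k}\times\F^l$ \emph{diagonal} if $u_iAv_j\in\F$ holds exactly for $i\neq j$.
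In this case the~$u_j$ are linearly independent, and so are the~$v_j$.
Note that for fixed~$v$ the condition $uAv\in\F$ restricts~$u$ to a subspace of codimension at most $m-1$, and vice versa.

For $x\in\Omega\setminus\F$ let $\cR_x$ be the \qM{} on~$\F^4$ represented by $(I_2\mid xI_2)$. It has no loops.
For $q=2$ and $x,y\in\F_4$ the next lemma is \cite[Prop.~3.7]{GLJ22Rep}.
The obstruction is the commutativity of~$\Omega$, as in the well-known gap between commutative and noncommutative rank~\cite{FoRe04}.

\begin{lemma}\label{L-Regulus}
$\cR_x\oplus\cR_y$ is not representable for any $x,y\in\Omega\setminus\F$.
\end{lemma}

\begin{proof}
In~$\cR_x$ the space $\subspace{e_1,e_2}$ has rank~$2$, while $\subspace{e_1,e_3}$, $\subspace{e_2,e_4}$, and
$\subspace{e_1+e_2,e_3+e_4}$ have rank~$1$.
Hence every representation of~$\cR_x$ has the form $g=(I_2\mid x'I_2)$ with $x'\notin\F$.
Likewise, every representation of~$\cR_y$ has the form $h'=(I_2\mid y'I_2)$ with $y'\notin\F$, and its kernel is
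$\subspace{e_3-y'e_1,\,e_4-y'e_2}$.
The graph of the linear map that swaps~$e_2$ and~$e_3$ produces the shadow
\[
  Y=\subspace{e_2-y'e_1,\ e_4-y'e_3}.
\]
Since $g(e_4-y'e_3)=x'g(e_2-y'e_1)$, we have $\dim g(Y)=1$.
On the other hand $Y+\sigma Y=\Omega^4$, so $\bar\rho(Y)=2$ by Example~\ref{E-Scalar}(b).
Thus~\eqref{e-Crit} fails.
\end{proof}

\begin{theo}\label{T-TwoLong}
For $i=1,2$ let~$\cM_i$ be represented over $\F_{q^{m_i}}$ by a matrix with $\delta_1>2(m_i-1)^2$.
Then $\cM_1\oplus\cM_2$ is not representable.
In particular, this is the case if each~$\cM_i$ is full, $\F_{q^{m_i}}$-representable, and of dimension at least $4m_i^3$.
\end{theo}

\begin{proof}
By Corollary~\ref{C-Minor}, Lemma~\ref{L-Regulus}, and Lemma~\ref{L-Tools}(a) it suffices to show that~$\cN$ has a minor~$\cR_x$ whenever
$\delta_1>2(m-1)^2$.
We choose a diagonal sequence $(u_1,v_1),\ldots,(u_m,v_m)$ greedily.
At every step the earlier pairs restrict each of~$u_j$ and~$v_j$ to a subspace of codimension at most $(m-1)^2$, so
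Lemma~\ref{L-Tools}(b) provides the next pair.

The~$m$ elements $x_j=u_jAv_j$ are linearly dependent in the $(m-1)$-dimensional space $\F_{q^m}/\F$.
After renumbering, $x_1\equiv\sum_{j>1}c_jx_j$ modulo~$\F$ with $c_j\in\F$.
Set $u=\sum_{j>1}u_j$ and $v=\sum_{j>1}c_jv_j$.
Then $(u_1,v_1),(u,v)$ is diagonal, and $uAv\equiv x_1$ modulo~$\F$.
By Lemma~\ref{L-Tools}(c), $(I_2\mid x_1I_2)$ is a minor of~$h$.
\end{proof}

It remains to deal with one long summand.
Fix a divisor~$e$ of~$m$ and set $L=\F_{q^e}$. Let $a,b\leq m\delta_e$ be the codimensions of~$U_e$ and~$V_e$.
Replacing~$A$ by $PAQ$ with invertible matrices $P,Q$ over~$\F$ changes neither~$\cN$ nor the numbers~$\delta_f$ for $f\mid m$.
We may therefore assume that~$U_e$ and~$V_e$ are spanned by the last $k-a$ and $l-b$ standard basis vectors. Then
\begin{equation}\label{e-Ae}
  A=\begin{pmatrix}A_e&0\\0&0\end{pmatrix}+B,\quad\text{where }B\in L^{k\times l}
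  \text{ and }A_e\text{ is the upper left $a\times b$-block of }A.
\end{equation}
Let $\cN_e$ be the $q^e$-matroid on $L^{a+b}$ represented by $h_e=(I_a\mid A_e)$.
It satisfies $\dim\cN_e\leq2m\delta_e$. In particular, $\cN_m$ has dimension~$0$.

\begin{prop}\label{P-Suff}
If $(\cM\otimes L)\oplus\cN_e$ is representable over $K\supseteq L$, then so is $\cM\oplus\cN$.
For $e=1$ the converse holds as well.
\end{prop}

\begin{proof}
Write vectors of $\Omega^k\oplus\Omega^l$ as $(y,z)=(y_1,y_2,z_1,z_2)$ according to the blocks in~\eqref{e-Ae}.
For a linear map~$f$ on $\Omega^{a+b}$ define $\tilde f(y,z)=(f(y_1,z_1),y_2)$.
Then $h=\tilde h_e\circ T$, where $T(y,z)=(y+Bz,z)$ is an automorphism defined over~$L$.
For an $L$-subspace~$W$ of $L^{k+l}$ let~$W'$ be the projection of $W\cap\{y_2=0\}$ onto the coordinates $(y_1,z_1)$.
Then $\dim\tilde f(\ov W)$ is the sum of $\dim f(\ov{W'})$ and the dimension of the projection of~$W$ onto~$y_2$.
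So it depends only on the $q^e$-matroid represented by~$f$.

Now let $g\oplus f$ represent $(\cM\otimes L)\oplus\cN_e$ over~$K$.
By the above, $h'=\tilde f\circ T$ represents~$\cN$ over~$K$.
For $V\leq E_1\oplus\F^{k+l}$ we have $V(h')=W(f)$, where~$W$ is the $L$-subspace
\[
  W=\{(x,y_1,z_1)\mid (x,T^{-1}(y_1,0,z_1,z_2))\in V_L\text{ for some }z_2\in L^{l-b}\}.
\]
Hence $\cS_\F(h')\subseteq\cS_L(f)$.
By Theorem~\ref{T-Crit} over~$L$ and Proposition~\ref{P-Scalar}(c), $\dim g(Y)=\bar\rho(Y)$ for all $Y\in\cS_L(f)$.
Thus $g\oplus h'$ represents $\cM\oplus\cN$.

For $e=1$, Lemma~\ref{L-Tools}(c) shows that~$\cN_1$ is a minor of~$\cN$, and the converse follows from Corollary~\ref{C-Minor}.
\end{proof}

The \qM{} $\cN_1$ is~$\cN$ with its loops and coloops split off.
We now show that the converse of Proposition~\ref{P-Suff} also holds for a divisor~$e$ that makes~$\cN_e$ small.

\begin{theo}\label{T-Reduce}
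Let $d\geq2$, and let~$e$ be a divisor of~$m$ such that
\begin{equation}\label{e-Gap}
  \delta_f>2m^2(2m\delta_e+d)\ \text{ for all divisors $f<e$ of }e.
\end{equation}
Then for every \qM{}~$\cM$ with $\dim\cM\leq d$ and every~$K$,
\[
  \cM\oplus\cN\text{ is representable over }K\ \Longleftrightarrow\
  \F_{q^e}\subseteq K\text{ and }(\cM\otimes\F_{q^e})\oplus\cN_e\text{ is representable over }K.
\]
Furthermore, there always exists a divisor~$e$ with~\eqref{e-Gap} and $\dim\cN_e\leq2md(4m^3)^{\log_2m}$.
\end{theo}

\begin{proof}
For the last statement start with $e=m$, for which $\delta_e=0$.
As long as~\eqref{e-Gap} fails for some~$f$, replace~$e$ by~$f$.
In each step $\delta_e+d$ grows by a factor of at most~$4m^3$, and there are at most $\log_2m$ steps.

By Proposition~\ref{P-Suff} it remains to prove ``$\Rightarrow$'' for $e>1$.
Set $L=\F_{q^e}$ and $D=2m\delta_e+d$, so that $D\geq a+b+d$. We proceed in three steps.

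\underline{Step 1:} Choice of a diagonal sequence.\\
We choose pairs $(u_j,v_j)\in U_e\times V_e$ for $j=1,\ldots,D(e-1)$ one after the other.
We require $u_jAv\in\F$ whenever~$v$ is one of $v_1,\ldots,v_{j-1}$ or one of the first~$b$ standard basis vectors.
Likewise we require $uAv_j\in\F$ whenever~$u$ is one of $u_1,\ldots,u_{j-1}$ or one of the first~$a$ standard basis vectors.
This restricts each of~$u_j$ and~$v_j$ to a subspace of codimension at most
\[
  m\delta_e+(m-1)\big(m\delta_e+D(m-1)\big)\leq\big(m/2+(m-1)^2\big)D\leq m^2D.
\]
The element $x_j=u_jAv_j$ lies in~$L$ because $u_j\in U_e$.
By~\eqref{e-Gap} and Lemma~\ref{L-Tools}(b) we can make it avoid any prescribed proper subfield of~$L$ containing~$\F$.

We use this freedom in~$D$ consecutive groups of $e-1$ pairs.
Within a group, number the pairs by $i=1,\ldots,e-1$ and start with $S_0=\F$.
Suppose the $\F$-subspace $S_{i-1}\leq L$ of dimension $i<e$ has been constructed and contains~$1$.
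Then $\{x\in L\mid xS_{i-1}\subseteq S_{i-1}\}$ is a field between~$\F$ and~$S_{i-1}$, hence a proper subfield of~$L$.
Choose~$x_i$ outside this field and $s_i\in S_{i-1}$ with $x_is_i\notin S_{i-1}$, where we take $s_1=1$.
Set $S_i=S_{i-1}+\F x_is_i$. In the end $S_{e-1}=L$.

\underline{Step 2:} $h_e\oplus\mu_{e,D}$ is a minor of~$h$.\\
The sequence from Step~1 is diagonal.
The~$u_j\in U_e$ together with the first~$a$ standard basis vectors are therefore linearly independent, and similarly for the~$v_j$.
By Lemma~\ref{L-Tools}(c) the block diagonal sum of~$h_e$ and all the matrices $(1\ \ x_j)$ is a minor of~$h$.
It suffices to show that the blocks of one group have the minor~$\mu_{e,1}$.

These blocks form a map $f:\Omega^{2(e-1)}\to\Omega^{e-1}$ with $f(\alpha_i)=\varepsilon_i$ and $f(\beta_i)=x_i\varepsilon_i$, where
$\alpha_i,\beta_i$ and $\varepsilon_i$ are the standard bases.
Let~$\lambda$ be the linear form with $\lambda(\varepsilon_i)=s_i$.
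Then $\lambda f$ maps $\F^{2(e-1)}$ onto~$L$. Let $X\leq\F^{2(e-1)}$ be the kernel of this surjection.
For $2\leq i\leq e-1$ we have $s_i\in S_{i-1}$, so~$X$ contains a vector in
$\alpha_i+\subspace{\alpha_1,\beta_1,\ldots,\beta_{i-1}}$.
The images of these $e-2$ vectors under~$f$ are linearly independent, and thus $f(\ov X)=\ker\lambda$.
Contracting~$X$ therefore gives the ground space $\F^{2(e-1)}/X\cong L$ with its inclusion into~$\Omega$. This is~$\mu_{e,1}$.

\underline{Step 3:} Extension of the scalars.\\
Write $\mu=\mu_{e,D}$, and let~$\cN'$ be the \qM{} on $\F^{a+b}\oplus L^D$ represented by $h_e\oplus\mu$.
If $\cM\oplus\cN$ is representable over~$K$, then so is $\cM\oplus\cN'$ by Corollary~\ref{C-Minor}.
By Remark~\ref{R-Block} (used twice) and Lemma~\ref{L-Rigid} we have $L\subseteq K$, and $\cM\oplus\cN'$ has a representation
$g\oplus h'\oplus\mu$ over~$K$.

Both $h'\oplus\mu$ and $h_e\oplus\mu$ represent~$\cN'$.
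Lemma~\ref{L-Sharp} with $E=\F^{a+b}$ gives $\dim h'(\ov W)=\dim h_e(\ov W)$ for all $W\leq L^{a+b}$.
Hence~$h'$ represents the $q^e$-matroid~$\cN_e$.
Next apply Lemma~\ref{L-Sharp} with $E=E_1\oplus\F^{a+b}$, whose dimension is at most~$D$.
For $W\leq E_L$ it gives $W^\sharp(h'\oplus\mu)=W(h')$.
Thus $\cS_L(h')\subseteq\cS_\F(h'\oplus\mu)$, and by Theorem~\ref{T-Crit} we have $\dim g(Y)=\bar\rho(Y)$ for all $Y\in\cS_L(h')$.
Theorem~\ref{T-Crit} over~$L$ now shows that $g\oplus h'$ represents $(\cM\otimes L)\oplus\cN_e$.
\end{proof}

For prime degrees no residual summand is left.

\begin{cor}\label{C-Prime}\
\begin{enumerate}[(a),nosep]
\item Let~$m$ be prime, $d\geq\max\{2,\dim\cM\}$, and let~$\cN$ be full and $\F_{q^m}$-representable with $\dim\cN>4m^3d$.
      Then $\cM\oplus\cN$ is representable if and only if $\cM\otimes\F_{q^m}$ is.
\item Let $m_1,m_2$ be primes and let~$\cM_i$ be full and $\F_{q^{m_i}}$-representable.
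      Suppose at least one of the two has dimension greater than $16m_1^3m_2^3$.
      Then $\cM_1\oplus\cM_2$ is representable if and only if $\cM_1\otimes\F_{q^{m_2}}$ or $\cM_2\otimes\F_{q^{m_1}}$ is.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Lemma~\ref{L-Tools}(a) gives $\delta_1>2m^2d$, so~\eqref{e-Gap} holds for $e=m$.

(b) Sufficiency follows from Theorem~\ref{T-Main}.
If the direct sum is representable, then by Theorem~\ref{T-TwoLong} and symmetry we may assume $\dim\cM_1<4m_1^3$.
Now apply~(a) with $d=4m_1^3$.
\end{proof}

\begin{cor}\label{C-Poly}
Fix $q,m_1,m_2$. Given matrices over $\F_{q^{m_1}}$ and $\F_{q^{m_2}}$ that represent~$\cM_1$ and~$\cM_2$, one can decide in polynomial
time whether $\cM_1\oplus\cM_2$ is representable.
\end{cor}

\begin{proof}
All the numbers~$\delta_e$ and matrices~$A_e$ are found by Gaussian elimination.
If Theorem~\ref{T-TwoLong} applies, the answer is negative.
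Otherwise one of the matrices, say the first, has $\delta_1\leq2(m_1-1)^2$.
By Proposition~\ref{P-Suff} with $e=1$ we may replace~$\cM_1$ by a \qM{} of dimension at most $d=4m_1^3$.
Theorem~\ref{T-Reduce}, applied to~$\cM_2$, then leads to one of finitely many direct sums, and the answer is read from a fixed table.
\end{proof}

\section{Absolutely Representable $q$-Matroids}\label{S-Abs}

We now drop the restriction on the field of the second summand.

\begin{defi}\label{D-Abs}
A \qM{}~$\cM$ is \emph{absolutely representable} if $\cM\otimes L$ is representable for all finite extensions~$L$ of~$\F$.
\end{defi}

Let $\cM=(\F^n,\rho)$ be representable of rank~$k$.
The matrices in $\Omega^{k\times n}$ that represent~$\cM$ form a locally closed set.
Let $R_1,\ldots,R_c$ be its irreducible components, and define the \emph{obstruction sets}
\[
  \cO_i=\{Y\leq\Omega^n\mid\dim g(Y)<\bar\rho(Y)\text{ for all }g\in R_i\}.
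\]
They separate the contributions of the two summands.

\begin{theo}\label{T-Abs}
For any \qM{}~$\cN$, the direct sum $\cM\oplus\cN$ is representable if and only if $\cO_i\cap\cS_\F(h)=\emptyset$ for some~$i$ and some
representation~$h$ of~$\cN$. Furthermore, the following are equivalent.
\begin{enumerate}[(a),nosep]
\item $\cM\oplus\cN$ is representable for every representable \qM{}~$\cN$.
\item $\cM$ is absolutely representable.
\item $\cO_i=\emptyset$ for some~$i$.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition~\ref{P-Scalar}(b) the condition $\dim g(Y)=\bar\rho(Y)$ defines an open subset of~$R_i$, and this subset is nonempty exactly
if $Y\notin\cO_i$.
Finitely many nonempty open subsets of an irreducible set have a common point.
Hence the condition can be met by one representation for all~$Y$ in a finite set if and only if this set is disjoint from some~$\cO_i$.
With Theorem~\ref{T-Crit} we obtain the first statement and (c)$\Rightarrow$(a).
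Theorem~\ref{T-Main} gives (a)$\Rightarrow$(b).
If~(c) fails, choose $Y_i\in\cO_i$ for every~$i$. These spaces are rational over a common field~$L$, and $\cM\otimes L$ is not
representable.
\end{proof}

The \emph{union} of \qM{}s on a common ground space~\cite{CeJu21} is the restriction of their direct sum to the diagonal.

\begin{cor}\label{C-Closed}
The class of absolutely representable \qM{}s is closed under minors, direct sums, and unions.
\end{cor}

\begin{proof}
Use Theorem~\ref{T-Abs}(a) together with Corollary~\ref{C-Minor} and associativity of the direct sum.
\end{proof}

Our examples come from rescaling columns by independent parameters.
The next lemma is a form of the well-known rank formula for matrices with rank-one parameters; see~\cite{Lo89}.
We include the short proof. For $S\subseteq\{1,\ldots,n\}$ let $\F^S$ and $\Omega^S$ be the corresponding coordinate subspaces.

\begin{lemma}\label{L-Generic}
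Let $\iota:\Omega^c\to\Omega^k$ be linear and injective, and let $a_1,\ldots,a_n\in\Omega^k$.
For $t\in\Omega^n$ define $g_t(z,y)=\iota(z)+\sum_jt_jy_ja_j$ on $\Omega^c\oplus\Omega^n$.
Set $A_S=\subspace{a_j\mid j\in S}$ and $C_S=\iota^{-1}(A_S)\oplus\Omega^S$.
Then $\varphi(Y):=\max_t\dim g_t(Y)$ is a rank function, and
\begin{equation}\label{e-phi}
  \varphi(Y)=\min_S\big(\dim A_S+\dim(Y+C_S)-\dim C_S\big).
\end{equation}
For any finite set of subspaces~$Y$, a single~$t$ attains all the maxima.
\end{lemma}

\begin{proof}
The number $\varphi(Y)$ is the rank of $g_t|_Y$ when the~$t_j$ are treated as indeterminates.
This implies all statements except~\eqref{e-phi}.
For a matrix~$M$, a column~$a$, a row~$b$, and a new indeterminate~$\xi$ we have
\[
  \rk(M+\xi ab)=\min\Big\{\rk(M\mid a),\ \rk\begin{pmatrix}M\\b\end{pmatrix}\Big\}.
\]
Indeed, both sides equal $\rk M+1$ if~$a$ is outside the column space and~$b$ is outside the row space of~$M$, and they equal $\rk M$
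otherwise.
Apply this to $t_1,\ldots,t_n$ in turn.
Then $\varphi(Y)$ is the minimum over~$S$ of the rank of the matrix of $(z,y)\mapsto\iota(z)$ on~$Y$, bordered by the columns~$a_j$ for
$j\in S$ and by the linear forms~$y_j$ for $j\notin S$.
With $Y_S=Y\cap(\Omega^c\oplus\Omega^S)$ this rank is
\[
  (\dim Y-\dim Y_S)+\big(\dim A_S+\dim Y_S-\dim(Y\cap C_S)\big),
\]
which is the term of~$S$ in~\eqref{e-phi}.
\end{proof}

Let~$M$ be a classical matroid on $\{1,\ldots,n\}$ with rank function~$r$. Its \emph{lift} is the \qM{} on~$\F^n$ with
\[
  \rho(V)=\min_S\big(r(S)+\dim(V+\F^S)-|S|\big).
\]
The proof of Proposition~\ref{P-Scalar}(a), applied to coordinate subspaces, shows that~$\rho$ is a rank function with $\rho(\F^S)=r(S)$.
The minimum is attained at a cyclic flat of~$M$.
So this is the \qM{} given by the cyclic flat embedding of Fulcher~\cite{Ful26}, who asks whether that embedding takes representable
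matroids to representable \qM{}s.

\begin{theo}\label{T-Lift}
For a classical matroid~$M$ the following are equivalent.
\begin{enumerate}[(a),nosep]
\item $M$ is representable over a field of characteristic~$p$.
\item The lift of~$M$ is representable.
\item The lift of~$M$ is absolutely representable.
\end{enumerate}
\end{theo}

\begin{proof}
(c)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(a) follows from $\rho(\F^S)=r(S)$.
Assume~(a). By the Nullstellensatz,~$M$ is represented by vectors $a_1,\ldots,a_n$ over~$\Omega$.
Apply Lemma~\ref{L-Generic} with $c=0$.
Then $\varphi(\ov V)=\rho(V)$ for all $V\leq\F^n$, so $\varphi\leq\bar\rho$ by Proposition~\ref{P-Scalar}(b).
Every term in~\eqref{e-phi} also occurs in~\eqref{e-bar}, so $\varphi=\bar\rho$.
For any~$L$, a suitable~$g_t$ therefore represents the scalar extension to~$L$.
\end{proof}

In a suitable basis, every \qM{} of rank at most~$1$ is the lift of a classical matroid of rank at most~$1$.
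By Corollary~\ref{C-Closed} all unions of such \qM{}s are absolutely representable.
These unions are the transversal \qM{}s of Saaltink~\cite{Sa25}; special cases of their representability appear in~\cite{Sa25,Ful26}.

By Lemma~\ref{L-Regulus} and Theorem~\ref{T-Main}, $\cR_x\otimes L$ is not representable for any $L\neq\F$.
We close with examples that lie between this extreme and absolute representability.
For $s\geq1$ let $a_1,\ldots,a_n\in\F_{q^s}^3$ represent the points of the projective plane over~$\F_{q^s}$, and let
$\iota(z_1,z_2)=(z_1,z_2,0)$.
With~$\varphi$ as in Lemma~\ref{L-Generic}, let~$\cQ_s$ be the \qM{} on $\F^2\oplus\F^n$ with rank function $V\mapsto\varphi(\ov V)$.
It is representable and has no loops.

\begin{theo}\label{T-Coprime}\
\begin{enumerate}[(a),nosep]
\item $\cQ_s\otimes\F_{q^r}$ is representable if and only if $\gcd(r,s)=1$.
\item $\cQ_{s_1}\oplus\cdots\oplus\cQ_{s_w}$ is representable if and only if $s_1,\ldots,s_w$ are pairwise coprime.
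\end{enumerate}
\end{theo}

\begin{proof}
1) Necessity. Let~$g$ be any representation of~$\cQ_s$, and let $e_1,\ldots,e_n$ be the standard basis of~$\F^n$.
The vectors $g(e_j)$ represent the projective plane over~$\F_{q^s}$.
By the fundamental theorem of projective geometry, in the form of~\cite{Fa02}, there are a field embedding
$\tau:\F_{q^s}\to\Omega$ and a linear isomorphism~$\Theta$ such that $g(e_j)$ is a nonzero multiple of $\Theta(\tau(a_j))$ for all~$j$.
For $z=(1,0),(0,1),(1,1)$ the space $\subspace{z,e_j}$ has rank~$1$ when~$a_j$ is proportional to~$\iota(z)$.
Hence the restriction of~$g$ to~$\Omega^2$ is a nonzero multiple of~$\Theta\iota$.
As~$\tau$ permutes~$\F_{q^s}$, we conclude:
\begin{equation}\label{e-Star}
  \text{for every $\lambda\in\F_{q^s}$ there is a~$j$ such that $g(e_j)$ is a nonzero multiple of $g(1,\lambda)$.}
\end{equation}
For $\lambda\notin\F$ and $Y=\subspace{(1,\lambda),e_j}$ we thus have $\dim g(Y)=1$, whereas $\bar\rho(Y)=2$ by
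Example~\ref{E-Scalar}(b).

If $\gcd(r,s)>1$, we can choose $\lambda\in\F_{q^r}$. Then~$Y$ is $\F_{q^r}$-rational, and~$g$ does not represent $\cQ_s\otimes\F_{q^r}$.
If $\gcd(s,s')>1$, we can choose $\lambda\in\F_{q^{s'}}$.
Let~$h$ be any representation of~$\cQ_{s'}$, and let the basis vector~$e'$ be given by~\eqref{e-Star} for~$h$ and~$\lambda$.
Then $Y=V(h)$ for $V=\{((z,\alpha e_j),(z,\beta e'))\mid z\in\F^2,\,\alpha,\beta\in\F\}$.
By Theorem~\ref{T-Crit}, $\cQ_s\oplus\cQ_{s'}$ is not representable, and neither is any direct sum containing these two summands.

2) Sufficiency. Let $r,s_1,\ldots,s_w$ be pairwise coprime and $(E,\rho)=\cQ_{s_1}\oplus\cdots\oplus\cQ_{s_w}$.
We show that its scalar extension to $L=\F_{q^r}$ is representable. This settles both~(a) and~(b).
The block diagonal sum of the maps~$g_t$ of the summands is again of the form in Lemma~\ref{L-Generic}.
Let~$\varphi$ be its rank function and~$\varphi_i$ be that of the $i$-th block.
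Theorem~\ref{T-DS}(b) and Proposition~\ref{P-Scalar}(b) give $\varphi\leq\bar\rho$.
It remains to prove $\varphi(Y)\geq\bar\rho(Y)$ for every $L$-rational~$Y$.

For a block subspace $C=C_1\oplus\cdots\oplus C_w$ of~$\ov E$ set
\[
  \val(C)=\sum_i\varphi_i(C_i)+\dim(Y+C)-\dim C.
\]
By~\eqref{e-phi} there is such a space with $\val(C)=\varphi(Y)$ and $C_i=Z_i\oplus\Omega^{S_i}$, where $Z_i\leq\Omega^2$ is
$\F_{q^{s_i}}$-rational.
Suppose some~$Z_i$ is not $\F$-rational. Then it is a line with $\sigma Z_i\neq Z_i$.
Choose a positive integer~$\ell$ that is congruent to~$1$ modulo~$s_i$ and divisible by~$r$ and by all other~$s_j$.
Then~$\sigma^\ell$ fixes~$Y$ and all~$C_j$ with $j\neq i$, and it maps~$Z_i$ to~$\sigma Z_i$.
Set $C'=\sigma^\ell C$.
The spaces $C\cap C'$ and $C+C'$ arise from~$C$ by replacing~$Z_i$ with~$0$ and with~$\Omega^2$, respectively.
The first change does not increase $\varphi_i(C_i)$, and the second increases it by at most~$1$.
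Moreover, the function $C\mapsto\dim(Y+C)-\dim C$ is submodular and has the same value at~$C$ and~$C'$. Hence
\[
  \val(C\cap C')+\val(C+C')\leq2\val(C)+1.
\]
Since all values are integers, one of the two replacements does not increase $\val$.
Treating all indices in this way we reach an $\F$-rational space $C=\ov X$ with $\val(C)\leq\varphi(Y)$.
By Theorem~\ref{T-DS}(a), $\val(\ov X)$ is the term of~$X$ in~\eqref{e-bar}. Thus $\bar\rho(Y)\leq\varphi(Y)$.
\end{proof}

\begin{cor}\label{C-Graph}\
\begin{enumerate}[(a),nosep]
\item For every finite simple graph there are representable \qM{}s~$\cM_v$, indexed by its vertices, such that $\bigoplus_{v\in S}\cM_v$ is
      representable if and only if~$S$ is an independent set of the graph.
\item No finite list of representable summands~$\cN$ suffices to test Theorem~\ref{T-Abs}(a) for all~$\cM$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Label the edges by distinct primes, let~$s_v$ be the product of the labels at~$v$, and set $\cM_v=\cQ_{s_v}$.

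(b) The members of the list are representable over a common field~$\F_{q^r}$.
For $s>1$ coprime to~$r$, the \qM{}~$\cQ_s$ passes all tests by Theorem~\ref{T-Main}, but it is not absolutely representable.
\end{proof}

\section*{Open Problems}
\begin{enumerate}[(1)]
\item If~$\cM$ is absolutely representable, then all direct powers $\cM\oplus\cdots\oplus\cM$ are representable.
      Which other \qM{}s have this property, and is it decidable?
\item We have not tried to optimize the bounds in Section~\ref{S-Long}.
      What is the largest dimension of a full $\F_{q^m}$-representable \qM{} without a minor~$\cR_x$?
      The uniform \qM{}s and the proof of Theorem~\ref{T-TwoLong} place it between~$m$ and~$4m^3$ for $m\geq2$.
\item The set of all~$r$ such that $\cM\otimes\F_{q^r}$ is representable is closed under taking divisors.
      Which sets occur besides those in Theorem~\ref{T-Coprime}(a)?
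\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AlBy24}
G.~N. Alfarano and E.~Byrne.
\newblock The cyclic flats of a $q$-matroid.
\newblock {\em J. Algebraic Combin.}, 60:97--126, 2024.

\bibitem{AJNZ24}
G.~N. Alfarano, R.~Jurrius, A.~Neri, and F.~Zullo.
\newblock Representability of the direct sum of uniform $q$-matroids.
\newblock {\em Comb. Theory}, 6, 2026.

\bibitem{BDR22}
A.~Blatter, J.~Draisma, and F.~Rupniewski.
\newblock A tensor restriction theorem over finite fields.
\newblock arXiv: 2211.12319.

\bibitem{CeJu21}
M.~Ceria and R.~Jurrius.
\newblock The direct sum of $q$-matroids.
\newblock arXiv: 2109.13637.

\bibitem{DeKu24}
S.~Degen and L.~K{\"u}hne.
\newblock Most $q$-matroids are not representable.
\newblock arXiv: 2408.06795.

\bibitem{Fa02}
C.-A. Faure.
\newblock An elementary proof of the fundamental theorem of projective geometry.
\newblock {\em Geom. Dedicata}, 90:145--151, 2002.

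\bibitem{FoRe04}
M.~Fortin and C.~Reutenauer.
\newblock Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank.
\newblock {\em S\'em. Lothar. Combin.}, 52:B52f, 2004.

\bibitem{Ful26}
A.~Fulcher.
\newblock A cyclic flat embedding theorem for transversal $q$-matroids.
\newblock arXiv: 2603.13550.

\bibitem{GLJ21C}
H.~Gluesing-Luerssen and B.~Jany.
\newblock Coproducts in categories of $q$-matroids.
\newblock {\em European J. Combin.}, 112:103733, 2023.

\bibitem{GLJ22Rep}
H.~Gluesing-Luerssen and B.~Jany.
\newblock Representability of the direct sum of $q$-matroids.
\newblock arXiv: 2211.11626.

\bibitem{GLJ23}
H.~Gluesing-Luerssen and B.~Jany.
\newblock Decompositions of $q$-matroids using cyclic flats.
\newblock arXiv: 2302.02260.

\bibitem{JuPe18}
R.~Jurrius and R.~Pellikaan.
\newblock Defining the $q$-analogue of a matroid.
\newblock {\em Electron. J. Combin.}, 25:P3.2, 2018.

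\bibitem{Lo89}
L.~Lov{\'a}sz.
\newblock Singular spaces of matrices and their application in combinatorics.
\newblock {\em Bol. Soc. Brasil. Mat.}, 20:87--99, 1989.

\bibitem{Ov08}
R.~Overbeck.
\newblock Structural attacks for public key cryptosystems based on {G}abidulin codes.
\newblock {\em J. Cryptology}, 21:280--301, 2008.

\bibitem{Sa25}
M.~Saaltink.
\newblock A theory of $q$-transversals.
\newblock Preprint, 2025.

\end{thebibliography}

\end{document}
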